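\documentclass[aps,prc,onecolumn,amssymb,amsmath,floatfix,nofootinbib]{revtex4}
\usepackage{bm}
\begin{document}

\title{{\Large Thermal Width of $J/\psi$ across the Phase Transition
from the Adjoint Polyakov Loop}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dissociation width of a deeply bound quarkonium in hot
gluonic matter from a static observable. At second order in the dipole
coupling and for binding energy $E_b\gg T$, the width is the adjoint
Polyakov loop times a perturbative rate, with a relative correction of
order $(T/E_b)^4$ up to logarithms. The medium is treated
nonperturbatively in both phases, and no line shape is assumed. Together
with the known Stark shift, this fixes in that limit the two quantities
which moment sum rules constrain only in combination.
\end{abstract}

\maketitle

\section{Introduction}

QCD sum rules connect the properties of $J/\psi$ in a hot medium with
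lattice thermodynamics. In Refs.~\cite{Morita,ML}, moment sum rules with a
Breit-Wigner ansatz gave one nearly linear relation between the mass shift
$\delta m$ and the width $\Gamma$. The two could not be separated, and the
analysis stopped at $1.06T_{\text c}$. Their rapid change suggested that
they act as order parameters. Later work added a continuum
threshold~\cite{Borel}, the maximum entropy method~\cite{MEM} and
dimension-six operators~\cite{dim6}. A second constraint was taken from the
Stark effect~\cite{Stark} or from a potential model~\cite{Song}, with the
width still read from a parametrized line shape.

Effective field theory expresses the width through a real-time
chromoelectric correlator~\cite{YaoMehen,SY}. This has been calculated at
weak coupling~\cite{BEGV,Binder,SY} and in $\mathcal N=4$ theory at strong
coupling, where the dissociation rate was found to vanish~\cite{Nijs}. Its
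Euclidean version has been measured on the lattice~\cite{TUM}, but
real-time applications rely on analytic continuation or on a
model~\cite{BLMV}. Weakly coupled gluons in a background $A_0$ field are
known to be suppressed by the Polyakov loop~\cite{HP}, and a potential
model of this kind gives a jump of the width at $T_{\text c}$~\cite{semi}.

In this work we show that the width of a deeply bound state follows from
the adjoint Polyakov loop, with no model of the medium and no continuation
of lattice data. We use the dipole Hamiltonian at second order, as in the
Stark formula, and assume the short-time operator product expansion (OPE).
The idea is to apply the OPE to the inverse reaction, in which a thermal
octet pair emits a hard gluon. A related strategy has been used for heavy
quark annihilation~\cite{KimLaine}. We also find that the same loop governs
a singularity of the moments, which limits their order.

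\section{Gluon correlator at finite temperature}

We consider pure SU(3) theory at $T=1/\beta\gtrsim\Lambda_{\text{QCD}}$.
Let $H_1$ be its Hamiltonian, and $H_8$ the Hamiltonian with a static
adjoint source at the origin. Traces run over states obeying the respective
Gauss law. The two partition functions define the adjoint Polyakov
loop~\cite{McLerran},
\begin{equation}
 L_8=\frac18\langle\text{tr}_{\text{adj}}P\rangle=\frac{Z_8}{8Z_1}>0 .
\end{equation}
At $T_{\text c}$ we treat each pure phase separately.

The operator $V_i=gE_i^a(\bm 0)\otimes|a\rangle$ creates the source. For
$0<\tau<\beta$ we define
\begin{align}
 K(\tau)&=\frac1{18Z_1}\text{Tr}\left[e^{-(\beta-\tau)H_1}V_i^\dagger
 e^{-\tau H_8}V_i\right]=\int d\omega\,S(\omega)e^{-\omega\tau},\\
 K_8(\tau)&=\frac8{18Z_8}\text{Tr}\left[e^{-(\beta-\tau)H_8}V_i
 e^{-\tau H_1}V_i^\dagger\right]=\int dk\,S_8(k)e^{-k\tau}.
\end{align}
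Inserting eigenstates shows that $S$ and $S_8$ are positive measures. $K$
is the correlator of two electric fields joined by an adjoint Wilson line.
$K_8$ describes a thermalized source which disappears for a time $\tau$.
Cyclicity of the trace gives
\begin{equation}
 K(\beta-\tau)=L_8K_8(\tau),\qquad S(-k)=L_8\,e^{-k/T}S_8(k).\label{kms}
\end{equation}
This is the KMS relation of Refs.~\cite{Binder,SY,TUM}, except that we have
normalized $K_8$ as an expectation value in the ensemble with the source.
The identity operator in its OPE therefore has expectation value one.

At small $\tau$, a gauge invariant local operator of dimension $d$ on the
source line contributes $\tau^{d-4}$ to $K_8$, up to logarithms. The Wilson
coefficients do not depend on the state. Only rotational scalars
contribute, and those with $d\le3$ are easily listed.
\begin{itemize}
\item Covariant time derivatives of the source vanish by its equation of
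motion. This removes the only operator with $d=1$.
\item At $d=2$ there remain $E_i^c$ and $B_i^c$, coupled to the source by
$f^{abc}$ or $d^{abc}$. They are vectors, and so are their time
derivatives.
\item At $d=3$ the remaining scalars are $(\bm D\cdot\bm B)^c$ and
$(\bm D\cdot\bm E)^c$. The first vanishes by the Bianchi identity. The
Gauss law reduces the second to the charge density of the source at its own
position, which vanishes in dimensional regularization.
\end{itemize}
The medium thus first enters at $d=4$. The same mechanism removes the
$1/m$ correction from inclusive heavy hadron decays~\cite{CGG}. We obtain
\begin{equation}
 K_8(\tau)=C(\tau)+R(\tau),\qquad
 C(\tau)=\int_0^\infty dk\,S_0(k)e^{-k\tau},\label{ope}
\end{equation}
where $C$ is the temperature independent coefficient of the identity, and
\begin{equation}
 |R(\tau)|+|\tau R'(\tau)|\le c\,T^4\ln^p\frac{2t_0}{|\tau|},
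 \qquad |\tau|<t_0 .\label{rem}
\end{equation}
Here $t_0$ is some time of order $1/T$, and the power $p$ allows for
anomalous dimensions. Throughout, $c$ denotes constants which may depend on
the medium but not on the quarkonium.

\textit{Our assumption is that Eqs.~\eqref{ope} and \eqref{rem} hold for
$\text{Re}\,\tau>0$ and, in the sense of distributions, on the boundary
$\tau=it+0$ with $|t|<t_0$.} This is the usual content of the OPE. We
assume nothing about later times or about the coupling at the scale $T$.

At order $g^4$ the coefficient can be read from the negative-frequency
result of Refs.~\cite{Binder,SY}, since $L_8=1+O(g^3)$ in perturbation
theory. In the $\overline{\text{MS}}$ scheme,
\begin{equation}
 S_0(k)=\frac{8\alpha_s(\mu)}{9\pi}k^3\left[1+\frac{\alpha_s}{\pi}
 \left(\frac{11}4\ln\frac{\mu^2}{4k^2}+\frac{149}{12}-2\pi^2\right)
 +O(\alpha_s^2)\right].\label{S0}
\end{equation}
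The behavior of $S_0$ at small $k$ is immaterial, because changing it adds
a regular function to $R$. At leading order
$C(\tau)=16\alpha_s/(3\pi\tau^4)$.

As a check, consider free gluons in a constant holonomy $P$. The sum over
thermal images gives
\begin{equation}
 K(\tau)=\frac{16\alpha_s}{3\pi}\sum_{j=-\infty}^{\infty}
 \frac{\text{tr}_{\text{adj}}P^j/8}{(\tau+j\beta)^4}.
\end{equation}
The term $j=-1$ is $L_8C(\beta-\tau)$, and all others are regular at
$\tau=\beta$, as Eqs.~\eqref{kms} and \eqref{ope} require.

\section{Sum rule for the width}

A small quark-antiquark pair has the Hamiltonian $H_1+h_s$ in the singlet
channel and $H_8+h_o$ in the octet channel, with
\begin{equation}
 h_s=\frac{\bm p^2}{m}-\frac{4\alpha_s}{3r},\qquad
 h_o=\frac{\bm p^2}{m}+\frac{\alpha_s}{6r}.
\end{equation}
The channels are coupled by
$-r_i(V_i+V_i^\dagger)/\sqrt6$~\cite{Peskin,pNRQCD}, where the matching
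coefficient has been absorbed into $g$. The ground state $\psi$ has radius
$a_0=3/(2m\alpha_s)$ and binding energy $E_b=1/(ma_0^2)$. The golden rule
and Eq.~\eqref{kms} give
\begin{equation}
 \Gamma=2\pi\int dk\,w(k)S(-k)=L_8\int dk\,f(k)S_8(k),\qquad
 f(k)=2\pi w(k)e^{-k/T}.\label{golden}
\end{equation}
The dipole strength $w(k)=\langle\psi|r_i\,\delta(k-E_b-h_o)\,r_i|\psi\rangle$
vanishes for $k\le E_b$. For $k=E_b(1+x^2)$ it is~\cite{BEGV}
\begin{equation}
 w(k)=\frac{289a_0^2}{4E_b}\,\frac{x^2+1/64}{(1+x^2)^6}\,
 \frac{\exp[\arctan x/(2x)]}{e^{\pi/(4x)}-1}.\label{w}
\end{equation}
The octet repulsion makes all derivatives of $w$ vanish at threshold, so
$f$ is a Schwartz function.

We want to replace $S_8$ by $S_0$ in Eq.~\eqref{golden}, that is, to
compare $\Gamma/L_8$ with
\begin{equation}
 \Gamma_0=2\pi\int_{E_b}^\infty dk\,w(k)S_0(k)e^{-k/T}.\label{G0}
\end{equation}
Such a replacement usually needs local quark-hadron duality. Here it
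follows from positivity and the short-time OPE. We use band-limited test
functions, as in Tauberian theory~\cite{MZ}. Write $D=S_8-S_0$ and
$\hat\varphi(t)=\int dk\,e^{-ikt}\varphi(k)$.

First, let $\varphi$ be a Schwartz function with $\hat\varphi$ supported in
$(-t_0,t_0)$. Equation~\eqref{ope} gives
\begin{equation}
 (\varphi*D)(k)=\int\frac{dt}{2\pi}\,e^{ikt}\hat\varphi(t)R(it+0).
\end{equation}
By Eq.~\eqref{rem} this is bounded in $k$. For large $k$ we estimate the
region $|t|<1/k$ directly and integrate by parts once in the rest, which
yields
\begin{equation}
 |(\varphi*D)(k)|\le c\,\frac{T^4}{k}\ln^{p+1}\frac kT .\label{smear}
\end{equation}
We can also choose $\varphi\ge0$ with $\varphi\ge1$ on $[-T,T]$, by
squaring a real band-limited function. Since $S_8$ is positive,
\begin{equation}
 \int_{k-T}^{k+T}dk'\,S_8(k')\le(\varphi*S_0)(k)+(\varphi*D)(k)
 \le c\,T(T+|k|)^3 .\label{local}
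\end{equation}
The same bound holds for $|S_0|$.

Second, take a real even $\varphi$ with $\hat\varphi=1$ near $t=0$. For any
integer $J\ge2$,
\begin{equation}
 f=\varphi*f+\kappa*f^{(J)},\qquad
 \hat\kappa(t)=\frac{1-\hat\varphi(t)}{(it)^J}.
\end{equation}
All derivatives of $\hat\kappa$ are integrable, so $\kappa$ is bounded and
falls faster than any power. We integrate this identity against $D$, and
use Eq.~\eqref{smear} for the first term and Eq.~\eqref{local} for the
second. For $E_b\gg T$ the result is
\begin{equation}
 \left|\frac{\Gamma}{L_8}-\Gamma_0\right|\le
 c\,\frac{T^4}{E_b}\ln^{p+1}\!\frac{E_b}{T}\int dk\,f
 +c\,T^J\!\int dk\,k^3|f^{(J)}| .\label{bound}
\end{equation}
So far we have used only the threshold and smoothness of $f$, and not its
Coulomb form.

Third, we estimate the last term. Put
\begin{equation}
 \lambda=\left(\frac{\pi^2E_b}{64T}\right)^{1/3},\qquad
 k=E_b+\lambda Tu,\qquad x^2=\frac{\pi^2u}{64\lambda^2}.
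\end{equation}
Then Eq.~\eqref{w} gives
\begin{equation}
 f\propto h(x^2)\,e^{-\lambda\Phi(u)},\qquad \Phi(u)=u+\frac2{\sqrt u},
\end{equation}
where $h$ is smooth on $[0,\infty)$, is bounded together with each of its
derivatives, and has $h(0)>0$. The only minimum of $\Phi$ is at $u=1$, with
$\Phi''=3/2$. This is a Gamow peak of width $\sqrt\lambda\,T$ in $k$.

The $J$-th derivative of $e^{-\lambda\Phi}$ in $u$ is $e^{-\lambda\Phi}$
times a sum of products. Each product has $a$ factors $\lambda\Phi'$ and
$b$ factors $\lambda\Phi^{(j)}$ with $j\ge2$, where $a+2b\le J$. In
Laplace's method $|u-1|=O(\lambda^{-1/2})$, so such a product counts as
$\lambda^{a/2+b}\le\lambda^{J/2}$. Derivatives of $h$ are smaller, and the
exponential controls all powers of $u$ at both endpoints. Since
$\partial_k=(\lambda T)^{-1}\partial_u$, we find
\begin{equation}
 T^J\!\int dk\,k^3|f^{(J)}|\le c\,E_b^3\lambda^{-J/2}\int dk\,f,\qquad
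 \Gamma_0\ge c\,\alpha_s(E_b)E_b^3\int dk\,f .
\end{equation}
The second inequality holds because $f$ is concentrated at
$k/E_b\to1$. We now choose $J=24$, for which
$\lambda^{-J/2}\propto(T/E_b)^4$. Equation~\eqref{bound} becomes our main
result,
\begin{equation}
 \boxed{\;\Gamma(T)=L_8(T)\,\Gamma_0(T)\left[1+O\!\left(
 \frac{T^4}{E_b^4}\ln^{p+2}\frac{E_b}{T}\right)\right]\;}\label{main}
\end{equation}
for $E_b/T\to\infty$ in a fixed medium. The peak is wider than $T$ in this
limit, so it probes only real times at which the OPE applies.

The product $L_8\Gamma_0$ does not depend on the self-energy assigned to
the source. Under $H_8\to H_8+\mu_0$ and $h_o\to h_o-\mu_0$, the loop is
multiplied by $e^{-\mu_0/T}$, while $w(k)\to w(k+\mu_0)$ and
$S_0(k)\to S_0(k+\mu_0)$. Hence $\Gamma_0$ is multiplied by $e^{\mu_0/T}$.
The loop must be renormalized in the same scheme as $h_o$ and $S_0$.

\section{QCD moment sum rules}

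We next examine what the moments can say about this width. Put
$s=(2m+E)^2$ and $\xi=Q^2/4m^2$. In the nonrelativistic limit the weight
$(s+Q^2)^{-n-1}$ is proportional to $e^{-\tau E}$, with
\begin{equation}
 \tau=\frac{n+1}{m(1+\xi)} .
\end{equation}
The current creates the singlet state $|0\rangle$ at $\bm r=0$, so the
unperturbed moment is $M_0(\tau)=\langle0|e^{-\tau h_s}|0\rangle$ up to a
fixed normalization. Let $\Delta$ denote the change from the vacuum.
Expanding the evolution operator to second order in the dipole coupling
gives
\begin{align}
 \Delta M(\tau)&=\int_0^\tau dt\,N(\tau,t)\,\Delta K(t),\label{mom}\\
 N(\tau,t)&=\int_0^{\tau-t}dv\,\langle0|e^{-(\tau-t-v)h_s}r_i\,
 e^{-th_o}\,r_i\,e^{-vh_s}|0\rangle .
\end{align}
This sums the derivative expansion to all dimensions, as nonlocal
condensates do in vacuum~\cite{DEJ}.

Without the potentials, the integrand is $M_0$ times the covariance
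$6v(\tau-t-v)/(m\tau)$ of a Brownian bridge, and
$N=M_0(\tau-t)^3/(m\tau)$. Keeping only
$\Delta K(0)=\Delta\langle g^2\bm E^2\rangle/18$ gives
$\Delta M/M_0=\tau^3\Delta\langle g^2\bm E^2\rangle/(72m)$. The scalar
condensate $G_0$ contributes $-\pi^2G_0$ to $\langle g^2\bm E^2\rangle$. We
thus recover the known large-$n$ term
$-\pi^2n^3G_0/[72m^4(1+\xi)^3]$ of Ref.~\cite{RRY}.

With the potentials included, the endpoint $t\to\tau$ is still simple.
From $r_i|0\rangle=0$ and $[r_i,h_s]=2ip_i/m$, the state
$r_ie^{-vh_s}|0\rangle$ acts on regular $P$ waves as
$-(2iv/m)p_i|0\rangle$ when $v\to0$. Therefore
\begin{equation}
 N(\tau,t)\simeq\frac{2(\tau-t)^3}{3m^2}P_8(\tau),\qquad
 P_8(\tau)=\langle0|p_ie^{-\tau h_o}p_i|0\rangle>0 .
\end{equation}
Near $t=\beta$ we have $\Delta K(t)\simeq L_8C(\beta-t)$. At leading order
in the running coupling, Eq.~\eqref{mom} then gives
\begin{equation}
 \Delta M(\tau)\simeq\frac{32L_8P_8(\beta)}{9\pi m^2}
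 \int_{\beta-\tau}^{t_0}\frac{dz}{z}\,\alpha_s(1/z)
 \simeq\frac{64L_8P_8(\beta)}{99m^2}
 \ln\ln\frac1{(\beta-\tau)\Lambda_{\text{QCD}}}
\end{equation}
as $\tau\to\beta$. Beyond this point the Laplace integral for $K$
diverges. The nonrelativistic moments therefore exist only for
\begin{equation}
 n+1<\frac{m(1+\xi)}{T}.\label{nmax}
\end{equation}
For larger $n$ the weight grows faster below the peak than the Boltzmann
factor in Eq.~\eqref{kms} falls. The relativistic moments stay finite, but
no finite number of condensates describes this tail. For $m=1.24$ GeV,
$\xi=1$ and $T_{\text c}=264$ MeV the bound is $n+1<9.4$. The minima used
in Ref.~\cite{ML} for $\xi=1$ and $T\ge T_{\text c}$ all lie at $n\ge10$.

The same factor fixes the line shape. At an energy $\nu$ away from the
peak, $S(-k)$ in Eq.~\eqref{golden} is replaced by $S(\nu-k)$. For fixed
$\nu$ the derivation of Sec.~III applies unchanged and gives
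$\Gamma(\nu)/\Gamma\to e^{\nu/T}$ as $E_b/T\to\infty$. A Breit-Wigner form
with constant width thus overestimates the lower wing exponentially for
$-\nu\gg T$. In the allowed range $\tau<\beta$, moreover,
$\Gamma\propto e^{-\beta E_b}$ is exponentially smaller than the continuum
contamination $e^{-\tau E_b}$. The width of a deeply bound state needs
separate input, which Eq.~\eqref{main} supplies.

\section{Results and discussion}

At the same order in the dipole coupling, the leading mass shift is the
known Stark effect~\cite{Voloshin,Stark}. It contains
$\int dk\,w/k=(702/425)\,a_0^2/E_b$ and the electric condensate, which
follows from the energy density $\varepsilon$ and pressure $p$. Combining
it with Eq.~\eqref{main}, we have at leading order in the Wilson
coefficients
\begin{align}
 \delta m&=-\frac{156\pi^2}{425}\frac{a_0^2}{E_b}
 \left[\frac2{11}(\varepsilon-3p)
 +\frac{3\alpha_s}{4\pi}(\varepsilon+p)\right],\label{dm}\\
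 \Gamma&=\frac{16}9L_8(T)\int_{E_b}^\infty dk\,\alpha_s(k)\,k^3w(k)\,
 e^{-k/T}.\label{gam}
\end{align}
The next order of the width is given by Eq.~\eqref{S0}. The mass is fixed
by the equation of state and the width by the Polyakov loop. No stability
criterion or continuum threshold enters. The range of validity is set by
$T\ll E_b$ and has no relation to $T_{\text c}$.

At the transition the two phases have the same temperature, so $\Gamma_0$
cancels between them:
\begin{equation}
 \frac{\Gamma(T_{\text c}^+)}{\Gamma(T_{\text c}^-)}
 =\frac{L_8(T_{\text c}^+)}{L_8(T_{\text c}^-)}
 \left[1+O\!\left(\frac{T_{\text c}^4}{E_b^4}
 \ln^{p+2}\frac{E_b}{T_{\text c}}\right)\right].\label{jump}
\end{equation}
The limiting ratio is independent of the quark mass, the wave function, the
radiative corrections to $S_0$ and the renormalization scheme. The lattice
values of $L_8$ are about $0.02$ just below $T_{\text c}$ and about $0.15$
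just above~\cite{Gupta}. They imply a jump by a factor of roughly seven,
with sizable lattice errors. The jump of the mass follows from
Eq.~\eqref{dm} on replacing both thermodynamic combinations by the latent
heat.

Equation~\eqref{jump} gives a precise form to the order parameter behavior
proposed in Ref.~\cite{Morita}. The normalized width $\Gamma/\Gamma_0$
tends to the adjoint loop. For three colors this is small but nonzero in
the confined phase, and it becomes a strict order parameter only at large
$N_c$. Since $L_8>0$, the dissociation rate of a deeply bound state does
not vanish in QCD, however strongly coupled the medium is. This contrasts
with the $\mathcal N=4$ result~\cite{Nijs}. The factorization can be tested
with Euclidean correlators like those of Ref.~\cite{TUM}, because
Eqs.~\eqref{kms} and \eqref{ope} require $K(\beta-\tau)/K(\tau)\to L_8$ as
$\tau\to0$, with corrections of order $\alpha_s(1/\tau)$.

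We close with the limitations. Equation~\eqref{main} concerns the
singlet-to-octet width at second order in the dipole coupling. Elastic
scattering and singlet excitation start at fourth order. They are not
proportional to $L_8$, and they can dominate the total width when
$e^{-E_b/T}$ is very small. The result is also asymptotic. We have not
calculated the constant in the error term, and the Gamow peak widens only
as $(E_b/T)^{1/6}$. For the physical $J/\psi$, $E_b$ is at most a few times
$T_{\text c}$. Applying Eq.~\eqref{gam} there requires in addition local
duality over an interval of order $T$, and the corrections may be large. We
therefore do not quote an absolute width, and the factor of seven is the
prediction for the deeply bound limit. The $\Upsilon(1S)$ should be closer
to that limit.

\end{document}
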